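\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{stoiciu}{Stoiciu's theorem}

\begin{document}

\title[One zero at a time]{One zero at a time: a short proof of Poisson statistics for random paraorthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stoiciu proved that the zeros of a paraorthogonal polynomial with independent Verblunsky coefficients, uniform in a disk, are locally Poisson. We give a short, self-contained proof. It shows that raising the degree by one changes the local zero counts, in law and up to a small error, by adding one independent uniform point. No localization, Minami estimate, block decomposition or exit-time analysis is used. The proof covers every nondegenerate rotation-invariant law and gives the rate $(\log n)/n$, which is optimal in Stoiciu's model. The method also gives a necessary and sufficient condition for the Poisson limit when the coefficients are not identically distributed.
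\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi it}$ and $\{x\}=x-\lfloor x\rfloor$. Throughout, $\alpha_0,\alpha_1,\dots$ are independent random points of the open unit disk $\D$ with rotation-invariant laws, and $\beta$ is uniform on the unit circle and independent of them. Put
\begin{equation}\label{szego}
\Phi_0=1,\qquad \Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad P_n=z\Phi_{n-1}-\bar\beta\,\Phi_{n-1}^*,
\end{equation}
where $\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$. The polynomial $P_n$ is the paraorthogonal polynomial of degree $n$. The main theorem of \cite{St} is the following.

\begin{stoiciu}
Let the $\alpha_k$ be uniform in the disk $|z|<r$, where $0<r<1$. Fix $\theta_0\in\R$, numbers $a_1<b_1\le\dots\le a_J<b_J$, and integers $k_1,\dots,k_J\ge0$. Let $\zeta_{n,j}$ be the number of zeros of $P_n$ in the arc $\{e^{i\theta_0}e(x/n):a_j<x<b_j\}$. Then
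\begin{equation}\label{poisson}
\lim_{n\to\infty}\PP(\zeta_{n,1}=k_1,\dots,\zeta_{n,J}=k_J)
=\prod_{j=1}^J e^{-(b_j-a_j)}\frac{(b_j-a_j)^{k_j}}{k_j!}.
\end{equation}
\end{stoiciu}

\subsection*{Previous work}
Stoiciu's proof follows Molchanov \cite{Mo} and Minami \cite{Mi} and has four stages:
\begin{enumerate}
\item Aizenman--Molchanov bounds \cite{AM} for the resolvent of the CMV matrix, which use the Thouless formula, the Ruelle--Oseledec theorem and Khrushchev's formula;
\item exponential localization of the eigenvectors;
\item decoupling of the matrix into about $\log n$ independent blocks;
\item a bound on the probability that one block has two eigenvalues in a short arc.
\end{enumerate}
By the same strategy, Killip and Stoiciu \cite{KS} obtained the Poisson limit for slowly decaying coefficients. They assume that $\E|\alpha_k|^2\ge(k+1)^{\varepsilon-1}$ and $\E(1-|\alpha_k|^2)^{-s}=O(1)$ for some $\varepsilon,s>0$, and remark that the second hypothesis is surely an artifact of the proof. These are the proofs of Stoiciu's theorem that I know of.

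For related models there is a second approach, through the Pr\"ufer phase. It was used by Allez and Dumaz \cite{AD} for the $\mathrm{Sine}_\beta$ process at high temperature, by Kotani and Nakano \cite{KN} for Schr\"odinger operators with decaying potentials, and recently by Han \cite{Han} for one-dimensional Anderson models, including the Bernoulli case. These authors show that the time a phase difference takes to complete a turn is asymptotically exponential, using diffusion estimates in \cite{AD,KN} and Furstenberg's theory in \cite{Han}. They deduce that the count in one interval is Poisson. A separate argument then gives independence for disjoint intervals.

\subsection*{What is new}
We compare the zeros directly with independent points. Fix $t_0<t_1<\dots<t_m$, put
\[
\delta_j=t_j-t_{j-1},\qquad \Delta=\delta_1+\dots+\delta_m,
\]
and assume $\Delta\le\frac12$. Let $N_n\in\Z^m$ list the numbers of zeros of $P_n$ in the arcs $e((t_{j-1},t_j])$. Let $M_n$ list the same counts for $n$ independent uniform points on the circle. Write $d(\cdot,\cdot)$ for the total variation distance between the laws of two random vectors.

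\begin{theorem}\label{main}
Suppose the $\alpha_k$ are identically distributed and not almost surely zero. There is a constant $C$, depending only on their law, such that for all $n\ge1$
\[
d(N_n,M_n)\le C\,m\,n\Delta\sum_{j=1}^m\delta_j\log\frac1{\delta_j}.
\]
Consequently \eqref{poisson} holds, with error $O((\log n)/n)$.
\end{theorem}

This contains Stoiciu's theorem. Its proof, in Section~\ref{proof}, is the main contribution of the paper and rests on two short lemmas. The vector $N_k$ is a random rounding of a vector of phase increments. Lemma~\ref{frac} says that these increments have small fractional parts. Lemma~\ref{round} says that rounding is then almost additive. Together they show that passing from degree $k$ to degree $k+1$ adds one independent uniform point, up to a small error.

None of the four stages above is needed. In contrast to the phase arguments of \cite{AD,KN,Han}, there are no stopping times, no diffusion or Furstenberg theory, and no separate proof of independence. We use only the mean value property of harmonic functions, the Cauchy--Schwarz inequality, and the basic properties of total variation distance.

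Section~\ref{extra} proves two complements, which are not needed for Theorem~\ref{main}.

\begin{theorem}\label{sharp}
In Stoiciu's model there is $c>0$ such that, for large $n$, the probability that $P_n$ has no zero in $e((0,\frac1{4n}])$ is at most $e^{-1/4}-c(\log n)/n$. So the rate $(\log n)/n$ is optimal.
\end{theorem}

\begin{theorem}\label{iff}
Let the $\alpha_k$ be independent and rotation-invariant, but not necessarily identically distributed. Then \eqref{poisson} holds for all choices of its parameters if and only if
\begin{equation}\label{cond}
\lim_{n\to\infty}\sum_{cn\le k<n}\E|\alpha_k|^2=\infty\qquad\text{for every }c\in(0,1).
\end{equation}
\end{theorem}

In particular, $k\,\E|\alpha_k|^2\to\infty$ suffices. This weakens the first hypothesis of \cite{KS} and removes the second. To my knowledge, the rate, its optimality and the criterion \eqref{cond} are new.

\subsection*{Borrowed ideas}
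The phase, its mean, and the description of the zeros as the preimage of a randomly shifted lattice are in \cite{St,KS}; we rederive what we use. Smallness of a phase difference modulo a period is also a key step in \cite{AD,KN,Han}. Contracting a fractional power of the distance on average is a standard device for random matrix products \cite{LP}. The final telescoping is Lindeberg's replacement idea, and the last step, from multinomial to Poisson, is the classical bound associated with Le Cam \cite{LC}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The phase}
For $\alpha\in\D$ define $f:\R\to\R$, using the principal logarithm, by
\[
f(x)=x-\tfrac1\pi\operatorname{Im}\log\bigl(1-\alpha e(x)\bigr).
\]
Then $f(x+1)=f(x)+1$, and direct computation gives
\begin{gather}
e(f(x))=\frac{e(x)-\bar\alpha}{1-\alpha e(x)},\qquad
f'(x)=\operatorname{Re}\frac{1+\alpha e(x)}{1-\alpha e(x)}=\frac{1-|\alpha|^2}{|1-\alpha e(x)|^2}>0,\label{mob}\\
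|e(f(y))-e(f(x))|=\sqrt{f'(x)f'(y)}\;|e(y)-e(x)|.\label{chord}
\end{gather}
Now let $\alpha$ be random and rotation-invariant. The mean value property gives
\begin{equation}\label{mean}
\E f(x)=x,\qquad \E f'(x)=1.
\end{equation}
The number $\rho=\E\sqrt{f'(x)}$ does not depend on $x$. If $\alpha$ is not almost surely zero, then $f'(x)$ is a nonconstant random variable of mean $1$, so $0<\rho<1$. Put $w(x)=|\sin\pi x|^{1/2}$. Since $|e(y)-e(x)|=2w(y-x)^2$, the square root of \eqref{chord} and the Cauchy--Schwarz inequality give
\begin{equation}\label{contract}
\E\,w\bigl(f(y)-f(x)\bigr)\le\rho\,w(y-x).
\end{equation}

For $k\ge1$ let $f_k$ be the map $f$ with $\alpha=\alpha_{k-1}$, and define
\[
\psi_1(t)=t,\qquad \psi_{k+1}(t)=f_k(\psi_k(t))+t.
\]
Each $\psi_k$ is continuous and strictly increasing, satisfies $\psi_k(t+1)=\psi_k(t)+k$, and is independent of $f_k,f_{k+1},\dots$. Reversing the recursion \eqref{szego} gives $\Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k$. By induction and \eqref{mob}, at $z=e(t)$ we have $\Phi_{k-1}^*\ne0$ and $z\Phi_{k-1}/\Phi_{k-1}^*=e(\psi_k(t))$. Hence
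\begin{equation}\label{zeros}
P_k(e(t))=0\iff e(\psi_k(t))=\bar\beta.
\end{equation}
This gives $k$ distinct zeros, so it accounts for all of them.

For $s<t$ and $\delta=t-s$, consider the positive increments
\[
X_k=\psi_k(t)-\psi_k(s),\qquad X_k'=f_k(\psi_k(t))-f_k(\psi_k(s)).
\]
They satisfy
\begin{equation}\label{step}
X_{k+1}=X_k'+\delta,\qquad \lfloor X_k'\rfloor=\lfloor X_k\rfloor,\qquad
\E[X_k'\mid f_1,\dots,f_{k-1}]=X_k.
\end{equation}
The second identity holds because $f_k$ is strictly increasing and commutes with integer translations. The third follows from \eqref{mean}. In particular, $\E X_k=k\delta$ and $\E\{X_k'\}=\E\{X_k\}$.

\subsection{The increments have small fractional parts}

\begin{lemma}\label{frac}
If $\delta\le\frac12$, then $\E\{X_k\}\le C_\rho\,\delta\log(1/\delta)$ for all $k\ge1$, where $C_\rho$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Let $L\ge1$ be the least integer with $\rho^L\le\delta^{3/2}$. It suffices to show that $\E\{X_k\}\le(L+2)\delta$. For $k\le L$ this follows from $\E\{X_k\}\le\E X_k=k\delta$.

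For $k>L$, we redo the last $L$ steps of the recursion for $\psi_k(t)$, adding $s$ at each step instead of $t$. That is, put
\[
g=(f_{k-1}+s)\circ\dots\circ(f_{k-L}+s),\qquad
Y=g(\psi_{k-L}(t))-g(\psi_{k-L}(s)).
\]
Since $g(\psi_{k-L}(s))=\psi_k(s)$, we have $X_k-Y=\psi_k(t)-g(\psi_{k-L}(t))$. Therefore
\begin{equation}\label{three}
X_k-Y\ge\delta,\qquad \E(X_k-Y)=L\delta,\qquad \E\,w(Y)\le\rho^L.
\end{equation}
The first statement holds because the $f_i$ are increasing. The other two follow by applying \eqref{mean} and \eqref{contract} at each of the $L$ steps, conditionally on the earlier maps, and using $w\le1$.

If $|Y-q|\le\delta$ for some integer $q$, then $X_k\ge q$, so $\{X_k\}\le X_k-q\le X_k-Y+\delta$. Otherwise $w(Y)\ge\sqrt\delta$, because $|\sin\pi Y|\ge\operatorname{dist}(Y,\Z)$. In both cases
\[
\{X_k\}\le(X_k-Y)+\delta+w(Y)/\sqrt\delta .
\]
By \eqref{three}, the right side has mean at most $(L+2)\delta$.
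\end{proof}

\subsection{Random rounding is almost additive}
Let $U$ be uniform on $[0,1)$ and independent of everything else. For $\bx\in\R^m$ define $R(\bx)\in\Z^m$ by
\[
R(\bx)_j=\lfloor U+x_1+\dots+x_j\rfloor-\lfloor U+x_1+\dots+x_{j-1}\rfloor .
\]
Let $\bd=(\delta_1,\dots,\delta_m)$, and let $u_1,\dots,u_m$ be the standard basis of $\Z^m$. Let $\xi$ be the count vector of one uniform point on the circle, independent of everything else. Thus $\xi=u_j$ with probability $\delta_j$, and $\xi=0$ with probability $1-\Delta$.

\begin{lemma}\label{round}
For every $\bx\in\R^m$,
\[
d\bigl(R(\bx+\bd),\,R(\bx)+\xi\bigr)\le4m\Delta\sum_{j=1}^m\{x_j\}.
\]
\end{lemma}

\begin{proof}
Adding an integer vector to $\bx$ translates both laws by that vector. So assume $0\le x_j<1$ for all $j$, and put $\sigma=\sum_jx_j$.

Suppose $\sigma\le\frac12$. If $\mathbf y$ has nonnegative entries with sum at most $1$, then $R(\mathbf y)$ equals $u_j$ with probability $y_j$, for each $j$, and is $0$ otherwise. This applies to both $\bx$ and $\bx+\bd$, and gives the following masses.
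\[
\begin{array}{c|ccc}
 & \text{at }u_j & \text{at }0 & \text{elsewhere}\\ \hline
R(\bx+\bd) & x_j+\delta_j & 1-\sigma-\Delta & 0\\
R(\bx)+\xi & x_j(1-\Delta)+\delta_j(1-\sigma) & (1-\sigma)(1-\Delta) & \sigma\Delta
\end{array}
\]
The first law can exceed the second only at the $u_j$. So the distance is $\sum_j(x_j\Delta+\delta_j\sigma)=2\sigma\Delta$.

Suppose $\sigma>\frac12$. Replacing $\bx$ by $\bx+\bd$ changes each of the $m$ integers $\lfloor U+x_1+\dots+x_j\rfloor$ with probability at most $\Delta$. Also $\PP(\xi\neq0)=\Delta$. So the two vectors differ with probability at most $(m+1)\Delta\le4m\Delta\sigma$.
\end{proof}

\subsection{Adding one zero at a time}
Let $\bX_k$ and $\bX_k'$ be the vectors of increments of $\psi_k$ and $f_k\circ\psi_k$ over the intervals $(t_{j-1},t_j]$.

If $\psi$ is a fixed continuous, strictly increasing function and $\beta=e(V)$, the number of solutions of $e(\psi(t))=\bar\beta$ in $(t_{j-1},t_j]$ is
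\[
\lfloor V+\psi(t_j)\rfloor-\lfloor V+\psi(t_{j-1})\rfloor .
\]
Since $V+\psi(t_0)$ is uniform modulo $1$, these counts have the joint law of $R$ applied to the increments of $\psi$. By \eqref{zeros}, $N_k$ has the law of $R(\bX_k)$.

The key observation is that \emph{$N_k$ also has the law of $R(\bX_k')$}. Indeed, with $\alpha=\alpha_{k-1}$, formula \eqref{mob} gives
\[
e\bigl(f_k(\psi_k(t))\bigr)=\bar\beta\iff e(\psi_k(t))=\bar\gamma,
\qquad\text{where }\gamma=\frac{\beta+\alpha}{1+\bar\alpha\beta}.
\]
The point $\gamma$ lies on the unit circle and is independent of $\psi_k$. Rotating $\alpha$ and $\beta$ by a common angle preserves their joint law and rotates $\gamma$ by that angle, so $\gamma$ is uniform. Thus the solution counts of the left equation have the law of $R(\bX_k')$, and those of the right equation have the law of $N_k$.

On the other hand, $N_{k+1}$ has the law of $R(\bX_{k+1})=R(\bX_k'+\bd)$. Apply Lemma~\ref{round} conditionally on $\bX_k'$, take expectations, and use $\E\{X'_{k,j}\}=\E\{X_{k,j}\}$. This gives
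\[
d(N_{k+1},\,N_k+\xi)\le4m\Delta\sum_{j=1}^m\E\{X_{k,j}\}.
\]
Now $M_{k+1}$ has the law of $M_k+\xi$, and adding an independent $\xi$ to two vectors does not increase their distance. Hence
\[
d(N_{k+1},M_{k+1})\le d(N_{k+1},N_k+\xi)+d(N_k,M_k).
\]
Also $d(N_1,M_1)=0$, because the zero of $P_1$ is $\bar\beta$. Summing over $k$,
\begin{equation}\label{master}
d(N_n,M_n)\le4m\Delta\sum_{k=1}^{n-1}\sum_{j=1}^m\E\{X_{k,j}\}.
\end{equation}
Lemma~\ref{frac} now gives the inequality of Theorem~\ref{main}.

To deduce \eqref{poisson}, let $t_0<\dots<t_m$ be the distinct numbers among $\frac{\theta_0}{2\pi}+\frac{a_j}n$ and $\frac{\theta_0}{2\pi}+\frac{b_j}n$. Then $m$ and the numbers $n\delta_j$ do not depend on $n$, so $d(N_n,M_n)=O((\log n)/n)$. The distance from $\xi$ to a vector of independent Poisson variables with means $\delta_j$ is $\sum_j\delta_j(1-e^{-\Delta})\le\Delta^2$. So $M_n$, a sum of $n$ independent copies of $\xi$, is within $n\Delta^2=O(1/n)$ of a vector of independent Poisson variables with means $n\delta_j$. Finally, by \eqref{zeros} a fixed point is almost surely not a zero, so the $\zeta_{n,j}$ almost surely equal the corresponding coordinates of $N_n$. This proves Theorem~\ref{main}, and with it Stoiciu's theorem. \qed

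\section{Two complements}\label{extra}

Here $X_k$ is the increment over a single interval of length $\delta=\lambda/n$, with $\lambda>0$ fixed, and $N_k$ is the number of zeros in the corresponding arc. Put $X_0=X_0'=0$, so that \eqref{step} also holds for $k=0$. By \eqref{step} and the conditional Jensen inequality,
\begin{equation}\label{jensen}
\E H(X_{k+1}-\delta)\ge\E H(X_k)\qquad\text{if $H$ is convex on each $[q,q+1]$, $q\in\Z$,}
\end{equation}
with equality if $H$ is affine on each of these intervals. The proofs of \eqref{step}, \eqref{master} and \eqref{jensen} use only independence and rotation invariance.

\subsection{Proof of Theorem \ref{sharp}}
Take $\lambda=\frac14$. Put $p_k=\E(1-X_k)_+$ and $\mu_k=\E[X_k;\,X_k\le1]$. Then $p_0=1$, and $p_n=\PP(N_n=0)$ because $N_n$ has the law of $R(X_n)$. The equality case of \eqref{jensen} gives
\[
p_k=\E(1-X_{k+1}+\delta)_+\ge p_{k+1}+\delta\,\PP(X_{k+1}\le1)=(1+\delta)p_{k+1}+\delta\mu_{k+1}.
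\]
Multiplying by $(1+\delta)^k\ge1$ and summing, we get
\begin{equation}\label{void}
(1+\delta)^np_n\le1-\delta\sum_{k=1}^n\mu_k .
\end{equation}

By \eqref{mob}, $f_k'\ge\kappa:=(1-r)/(1+r)$. So whenever $X_k\le1$,
\[
1-X_{k+1}=f_k(\psi_k(s)+1)-f_k(\psi_k(t))-\delta\ge\kappa(1-X_k)-\delta .
\]
Let $L$ be the largest integer with $\kappa^L\ge n^{-1/2}$, so that $L$ is of order $\log n$, and let $n$ be large. On the event $X_k\le\frac12$, induction gives $1-X_{k+i}\ge\kappa^i/2-i\delta>0$ for $0\le i\le L$. For $k\le n$ this event has probability at least $\frac12$, because $\E X_k\le\frac14$. Hence, by \eqref{step},
\[
\mu_{k+L}\ge\E[X_{k+L};\,X_k\le\tfrac12]=\E[X_k+L\delta;\,X_k\le\tfrac12]\ge L\delta/2 .
\]
The right side of \eqref{void} is therefore at most $1-(n-L)L\delta^2/2$. Since $(1+\delta)^{-n}=e^{-1/4}+O(1/n)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{iff}}
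Write $v_k=\E|\alpha_k|^2$.

\medskip\noindent\emph{Sufficiency.}
Assume \eqref{cond}. By \eqref{master} and the last paragraph of Section~\ref{proof}, it is enough to show that $\frac1n\sum_{k=1}^n\E\{X_k\}\to0$ for each $\lambda$. Fix $\eta\in(0,\frac12)$, put $L=\lceil\eta n\rceil$, and take $n$ so large that $\delta\le\eta$.

We first make \eqref{contract} quantitative. For fixed $\alpha$ let $h=\sqrt{f'}$. By \eqref{mob}, $h$ has norm $1$ in $L^2[0,1]$, and $\int_0^1(h(x)^2-1)e(-x)\,dx=\alpha$. Therefore
\[
|\alpha|^2\le\|h+1\|^2\,\|h-1\|^2\le4\Bigl(2-2\int_0^1h\Bigr).
\]
Taking expectations shows that $\rho\le1-\frac18\E|\alpha|^2$ in \eqref{contract}.

For $L<k\le n$, define $Y$ as in Lemma~\ref{frac}, with the present $L$. The first two statements of \eqref{three} are unchanged, and the third becomes
\[
\E\,w(Y)\le\exp\Bigl(-\frac18\sum_{k-1-L\le i<k-1}v_i\Bigr)\le\varepsilon_n,
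\]
where $\varepsilon_n\to0$ does not depend on $k$. The last bound follows from \eqref{cond}, since $k-1\ge\eta n$ and the sum includes all $i$ with $(1-\eta)(k-1)\le i<k-1$.

If $|Y-q|\le\eta$ for some integer $q$, then either $X_k\ge q$ or $\{X_k\}\ge1-\eta$. As in Lemma~\ref{frac}, it follows that
\begin{equation}\label{soft}
\{X_k\}\le(X_k-Y)+\eta+w(Y)/\sqrt\eta+\mathbf 1[\{X_k\}\ge1-\eta].
\end{equation}
To bound the last term, let $H(x)=\int_0^x\mathbf 1[\{y\}\ge1-2\eta]\,dy$. This function is nondecreasing and convex on each $[q,q+1]$, and $H(x)\le2\eta x$ for $x\ge0$. Also $H(x)-H(x-\delta)=\delta$ when $\{x\}\ge1-\eta$. So \eqref{jensen} gives
\[
\delta\sum_{k=1}^n\PP(\{X_k\}\ge1-\eta)\le\sum_{k=1}^n\bigl(\E H(X_k)-\E H(X_{k-1})\bigr)=\E H(X_n)\le2\eta n\delta .
\]
Combine this with \eqref{soft} for $k>L$, and with $\E\{X_k\}\le L\delta$ for $k\le L$. We obtain
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\E\{X_k\}\le(\lambda+3)\eta .
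\]
Now let $\eta\to0$.

\medskip\noindent\emph{Necessity.}
Suppose that $\sum_{cn\le k<n}v_k\le K$ for some $c\in(0,1)$, some finite $K$, and infinitely many $n$. Let
\[
Q(x)=\E R(x)^2=x^2+\{x\}(1-\{x\}).
\]
This function is affine on each $[q,q+1]$, with slope $2q+1\le2x+1$. The equality case of \eqref{jensen} gives
\[
\E Q(X_{k+1})-\E Q(X_k)=\E\bigl[Q(X_k'+\delta)-Q(X_k')\bigr]\le(2k+1)\delta^2+\delta .
\]
Hence $\E X_k^2\le\E Q(X_k)\le(k\delta)^2+k\delta$, that is, $\operatorname{Var}X_k\le k\delta$.

By \eqref{step}, $X_k-k\delta$ is a martingale. Its increments satisfy $|X_k'-X_k|\le|\alpha_{k-1}|$, because $|f(x)-x|\le\frac1\pi\arcsin|\alpha|\le\frac12|\alpha|$. With $\ell=\lceil cn\rceil+1$, along our subsequence we get
\[
\operatorname{Var}X_n\le\operatorname{Var}X_\ell+K\le c\lambda+K+o(1),
\]
and therefore
\[
\E N_n^2=\E Q(X_n)\le\lambda^2+c\lambda+K+\tfrac14+o(1).
\]
If \eqref{poisson} held, Fatou's lemma would give $\liminf\E N_n^2\ge\lambda^2+\lambda$. This is a contradiction once $(1-c)\lambda>K+\frac14$. \qed

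\end{document}
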